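\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent\underline{\bf #1:}\par\nopagebreak\vspace{2mm}}
\newcommand{\fin}{\hfill$\triangle$\par\vspace{2mm}}

\begin{document}
\title{Which extensions of a Schwarzschild black hole fit in six flat dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a connected smooth vacuum space-time which contains an open piece of the Schwarzschild solution and is isometrically immersed in a flat six-dimensional space of any signature. With no assumption of symmetry or analyticity, we prove that it is locally Schwarzschild everywhere. If the immersion is proper, the space-time is an open subset of the Kruskal manifold and has topology $\R^2\times S^2$. Both statements fail in seven dimensions.
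\end{abstract}

\section{Introduction}

A region of a vacuum space-time does not determine the rest of it. The Schwarzschild region is usually continued to the Kruskal manifold, of topology $\R^2\times S^2$, but this involves two choices. The first is to require analyticity or spherical symmetry. Among smooth solutions, a Schwarzschild region can be joined to gravitational waves, and Corvino's gluing construction even gives vacuum space-times of topology $\R^4$ which are exactly Schwarzschild near spatial infinity. The second choice is global, since quotients such as the $\R P^3$ geon have the same local geometry as the Kruskal manifold. \cite{HE}\cite{Corvino}\cite{FSW}

Isometric immersions give another way to continue a space-time. Kasner showed that the Schwarzschild metric needs at least six flat dimensions, and he immersed the exterior region in a space with two times. Fronsdal embedded the whole extended manifold in six-dimensional Minkowski space. Monte and Maia compared these two immersions, and Monte used them to obtain the extension of the black hole and its topology $\R^2\times S^2$. These results concern two particular immersions and one particular extension. \cite{Kasner}\cite{Fronsdal}\cite{MM}\cite{Monte}

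Paston and Sheykin later classified the six-dimensional immersions which have the full symmetry of the metric, leaving aside those which do not. Vacuum space-times of embedding class two were studied algebraically by Yakupov, Hodgkinson and Barnes, and those of Petrov types D and N by Van den Bergh. In Riemannian geometry, Dajczer, Onti and Vlachos proved that codimension two immersions of a class of Einstein warped products of dimension at least five are rotational. \cite{PS}\cite{Hodgkinson}\cite{Barnes}\cite{VdB}\cite{DOV}

Here both the extension and the immersion are arbitrary, and the extension is not assumed to have any symmetry or any particular Petrov type. We show that six flat dimensions make both of the choices above for us. The Schwarzschild geometry propagates from any open set to the whole vacuum space-time (Theorem 1). Every properly immersed extension has topology $\R^2\times S^2$ (Theorem 2); Fronsdal's embedding gives the case treated in \cite{Monte}. An immersed extension which is complete up to curvature singularities is the Kruskal manifold itself, and its ambient space has only one time (Theorem 3). The three preparatory lemmas of Section 2 are close to the local work just cited. The new steps are the unique continuation in Theorem 1 and the global arguments of Section 3.

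\section{Uniqueness of the Extension in the Immersion Formalism}

All manifolds and maps are $C^\infty$. A space-time is a connected four-manifold without boundary, with a metric of signature $(-+++)$, and vacuum means Ricci-flat. We fix a mass $m>0$ and use units in which $2m=1$. The Kruskal manifold is $\K=P\times S^2$, where $P=\{(u,v)\in\R^2\,|\,uv<1\}$, with metric
\[
g=g_P+r^2d\Omega^2,\qquad g_P=-\frac4r\,e^{-r}du\,dv,\qquad uv=(1-r)e^r .
\]
The Schwarzschild time is $t=\ln|v/u|$. Let $L$ and $S$ be the plane fields tangent to $P$ and to $S^2$, and put $\mu=1/(2r^3)$. The curvature operator $\mathcal R$ equals $2\mu$ on $\Lambda^2L\oplus\Lambda^2S$ and $-\mu$ on $L\wedge S$. So the curvature determines $L$, $S$ and $r$. The Kretschmann scalar is $48\mu^2$, and
\begin{equation}\label{kr}
\ip{\nabla r}{\nabla r}=1-1/r,\qquad \mathrm{Hess}\,r|_L=\mu r\,g|_L .
\end{equation}
An isometry between connected open subsets of $\K$ preserves $L$, $S$ and $r$. Every 1-jet with this property is realized by an element of $O(1,1)\times O(3)$, so the isometry is the restriction of such an element. The same holds for $P$ and $O(1,1)$.

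A point of a space-time $M$ is a {\it Schwarzschild point} if it has a neighbourhood isometric to an open subset of $\K$. In this section $M$ is a vacuum space-time and $X$ is an isometric immersion of $M$ in $\R^6$ with a constant metric $\ip{\,}{}$ of any signature. We identify tangent vectors with their images, and write $\alpha$ for the second fundamental form, $A_\xi$ for the shape operators and $H=\mathrm{tr}\,\alpha$.

The first lemma follows from an identity of Yakupov; see \cite{Barnes}. We include a proof.

\head{Lemma 1}
{\it At a point where $\mathcal R$ is invertible, the shape operators commute.}

\head{Proof}
In the complexified normal plane choose null vectors $\xi_\pm$ with $\ip{\xi_+}{\xi_-}=1$. Let $A_\pm$ be their shape operators, $a_\pm=\frac12\mathrm{tr}A_\pm$ and $A'_\pm=A_\pm-a_\pm$. By the Gauss equation, the vacuum condition is $A'_+A'_-+A'_-A'_+=2a_+a_-$. Hence $C=[A_+,A_-]$ anticommutes with $A'_\pm$. Regarding bivectors as skew endomorphisms, the Gauss equation gives
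\begin{align*}
\mathcal R(C)&=A_+CA_-+A_-CA_+\\
&=C\left[(a_+-A'_+)(a_-+A'_-)+(a_--A'_-)(a_++A'_+)\right]=0 .
\end{align*}
Therefore $C=0$.\fin

Call a smooth orthogonal splitting $TM=L\oplus S$ over an open set {\it adapted} if $L$ consists of Lorentzian planes, $S$ of spacelike planes, and $\alpha(L,S)=0$. We do not assume that $L$ or $S$ is integrable. The letters $x,y$ denote vectors of $L$, and $a,b$ vectors of $S$. Write
\[
\alpha(a,b)=\ip ab\eta+\sigma(a,b),\quad \mathrm{tr}\,\sigma=0,\qquad
\beta(x,y)=\alpha(x,y)-\ip xy\eta .
\]
Let $H_L$ be the trace of $\alpha$ on $L$, and let $2\mu$ be the sectional curvature of $L$. The vacuum equations on $L$ and on $S$ give
\begin{equation}\label{vac}
\ip{\alpha(x,y)}{\eta}=-\mu\ip xy,\qquad \ip{\sigma(a,b)}{H_L}=0,\qquad
\ip\eta\eta=2\mu+\tfrac12\ip\sigma\sigma .
\end{equation}
Let $D$ denote the induced connections on $L$, on $S$ and on the normal bundle. The remaining parts of the Levi-Civita connection are the tensors
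\[
\chi(a,b)=(\nabla_ab)_L,\qquad \psi(x,y)=(\nabla_xy)_S .
\]
Define endomorphisms by $\ip{\chi_xa}{b}=\ip{\chi(a,b)}{x}$ and $\ip{\psi_ax}{y}=\ip{\psi(x,y)}{a}$. The Codazzi equation says that $D\alpha$ is totally symmetric on $L$ and on $S$, and that
\begin{align}
\ip ab D_x\eta+(D_x\sigma)(a,b)&=\sigma(\chi_xa,b)-\beta(x,\chi(a,b)),\label{c1}\\
(D_a\alpha)(x,y)&=\beta(\psi_ax,y)-\sigma(a,\psi(x,y)).\label{c2}
\end{align}
Taking a trace of the symmetry on $S$, we get
\begin{equation}\label{c3}
D_a\eta=(\mathrm{div}_S\,\sigma)(a).
\end{equation}
The Gauss equation for the component $\ip{R(x,a)b}{y}$ reads
\begin{align}
\ip{\alpha(x,y)}{\alpha(a,b)}={}&\ip{(D_x\chi)(a,b)}{y}+\ip{(D_a\psi)(x,y)}{b}\nonumber\\
&-\ip{\chi(\chi_xa,b)}{y}-\ip{\psi(\psi_ax,y)}{b}.\label{ga}
\end{align}

The next lemma is a Lorentzian counterpart of the description of $(n-2)$-umbilical Einstein submanifolds in \cite{DOV}.

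\head{Lemma 2}
{\it Suppose that a connected open set $V\subset M$ contains a Schwarzschild point and has an adapted splitting with $\sigma=0$ and $\mu>0$. Then all points of $V$ are Schwarzschild points. Moreover, there is a fixed positive definite three-dimensional subspace $E\subset\R^6$ such that, after a translation,
\begin{equation}\label{rot}
X=Y+r\,n .
\end{equation}
Here $n$ takes values in the unit sphere of $E$ and is constant along $L$, and $S=E\cap n^\perp$. The map $Y$ takes values in $E^\perp$, is constant along $S$, and induces on $L$ the Lorentzian metric $h=g|_L-dr^2$.}

\head{Proof}
Define $r$ by $\mu=1/(2r^3)$. By (\ref{c3}) and (\ref{vac}) we have $D_a\eta=0$ and $\nabla r\in L$. Also $\ip{\beta(x,y)}{\eta}=-3\mu\ip xy$. Pairing (\ref{c2}) and (\ref{c1}) with $\eta$ gives
\[
\psi=0,\qquad \chi(a,b)=-\ip ab\nabla r/r .
\]
Equations (\ref{c1}) and (\ref{ga}) now become
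\begin{equation}\label{deta}
rD_x\eta=\beta(x,\nabla r),\qquad \nabla_x\nabla r=\mu r\,x .
\end{equation}
Put $n=\nabla r-r\eta$ and let $\partial$ be the ambient derivative. These formulas give
\[
\partial_xn=0,\qquad \partial_an=\frac{\ip nn}{r}\,a,\qquad
\partial_xb=D_xb,\qquad \partial_ab=D_ab-\frac{\ip ab}{r}\,n .
\]
Thus $\ip nn=\ip{\nabla r}{\nabla r}+1/r$ is constant. The Kretschmann scalar is $48\mu^2$, so near a Schwarzschild point $r$ is the usual radius, and the constant is $1$. The same formulas show that $E=S\oplus\R n$ is constant. For $Y=X-rn$ we find $\partial_aY=0$ and $\partial_xY=x-(xr)n\perp E$. The induced metric is $h$, and $\det h=r^{-1}\det g|_L$. This proves (\ref{rot}).

It follows that $V$ is locally the warped product of a Lorentzian surface with $S^2$. The surface has curvature $1/r^3$ and satisfies (\ref{kr}), and the rest is Birkhoff's theorem. In detail, the Hessian equation determines $r$ along geodesics. Hence the values of $r$ and $\nabla r$ at a point determine the curvature, and so the metric, in normal coordinates. Up to a linear isometry, all values allowed by (\ref{kr}) occur in $P$.\fin

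\head{Lemma 3}
{\it On the set of Schwarzschild points, the splitting $L\oplus S$ of $\K$ is adapted and $\sigma=0$. The function $\ip HH$ is constant along $S$ and is nonzero on a dense subset of this set.}

\head{Proof}
By Lemma 1 and the Gauss equation, the derivation of $\Lambda^2TM$ induced by a shape operator $A$ commutes with $\mathcal R$. So $Ax\wedge y+x\wedge Ay$ has no component in $L\wedge S$. This means $AL\subset L$, and the splitting is adapted.

We then have $\ip{\alpha(x,y)}{\alpha(a,b)}=-\mu\ip xy\ip ab$. Where $\sigma\ne0$, all values of $\alpha|_L$ lie on the line orthogonal to a nonzero value of $\sigma$. The first equation of (\ref{vac}) then forces $\alpha(x,y)=\ip xy\eta'$ for a normal field $\eta'$. The Codazzi equation on $L$ gives $D_x\eta'=0$. Thus $2\mu=\ip{\eta'}{\eta'}$ is constant along $L$ on an open set, which is false. Hence $\sigma=0$. By (\ref{rot}), $\ip HH$ is constant along $S$.

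Choose locally a normal field $\nu\perp\eta$ with $\ip\nu\nu=\epsilon=\pm1$. By (\ref{vac}) and the Gauss equation on $L$, there is a self-adjoint endomorphism $B$ of $L$ with
\begin{equation}\label{B}
\alpha(x,y)=-\tfrac12\ip xy\eta+\ip{Bx}{y}\nu,\qquad \delta:=\det B=\tfrac32\epsilon\mu .
\end{equation}
With $\tau=\mathrm{tr}B$ we have
\begin{equation}\label{H}
H_L=-\eta+\tau\nu,\qquad H=\eta+\tau\nu,\qquad 3\epsilon\ip HH=4\delta+3\tau^2 .
\end{equation}
Suppose that $\ip HH=0$ on an open set. There $\tau$ is locally a nonzero constant times $r^{-3/2}$, and $B$ has orthonormal eigenvectors $e_1,e_2$ with eigenvalues $\lambda_1=3\tau/2$ and $\lambda_2=-\tau/2$. By (\ref{deta}), the $\nu$-component of the Codazzi equation on $L$ is
\[
(\nabla_xB)y-(\nabla_yB)x=\frac1{2r}\left(\ip{Bx}{\nabla r}y-\ip{By}{\nabla r}x\right).
\]
Writing $\nabla_{e_i}e_j=\gamma_{ij}e_i$ for $i\ne j$, we obtain
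\[
(\lambda_j-\lambda_i)\gamma_{ij}=-(3\lambda_i+\lambda_j)\frac{e_jr}{2r}.
\]
So $\gamma_{21}=0$ and $\gamma_{12}=e_2r/r$. By (\ref{kr}),
\[
R(e_1,e_2)e_2=-(e_2\gamma_{12}+\gamma_{12}^2)e_1=-\mu\ip{e_2}{e_2}e_1 .
\]
This is impossible, because $L$ has sectional curvature $2\mu$.\fin

We shall use Aronszajn's theorem in its form for systems. Let $\mathcal L$ be a second-order elliptic operator with smooth real coefficients on a connected manifold. If finitely many smooth functions $s_j$ satisfy locally $|\mathcal Ls_j|\le C\sum_i(|s_i|+|ds_i|)$ and all vanish on a nonempty open set, then they vanish identically. \cite{Aronszajn}

\head{Theorem 1}
{\it Let $M$ be a vacuum space-time with a Schwarzschild point, and let $X$ be an isometric immersion of $M$ in a flat $\R^6$ of any signature. Then every point of $M$ is a Schwarzschild point, and $X$ has the form {\rm(\ref{rot})}.}

\head{Proof}
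Let $\Omega$ be a component of the open set of Schwarzschild points. By Lemmas 2 and 3, (\ref{rot}) holds on $\Omega$. We must show that $\partial\Omega$ is empty. Suppose that $q\in\partial\Omega$.

\vspace{2mm}
{\it Step 1: the splitting extends across $q$.} On $\Omega$ the vector $rn$ is the projection of $X$ on $E$, so $r$ has a finite limit at $q$. The limit is positive because the Kretschmann scalar is continuous. Hence $n$, $S$, $L$ and $\eta$ extend continuously to $q$, and (\ref{B}) and (\ref{H}) hold there with $\mu>0$. In particular $\mathcal R$ is invertible near $q$, and Lemma 1 applies.

Choose a smooth normal field $\xi$ with $\xi(q)=\eta(q)$. At $q$ the operator $A_\xi$ equals $-\mu$ on $L$ and $2\mu$ on $S$. On a small connected neighbourhood $V$ of $q$, its spectrum therefore consists of two separated groups. The two spectral projections are smooth and self-adjoint, and they commute with all shape operators. They define an adapted splitting on $V$. For $V$ small, this agrees on $V\cap\Omega$ with the old splitting, since $A_\xi$ acts on the old $S$ by the scalar $\ip\eta\xi$, which is close to $2\mu(q)$.

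We may assume that $\mu$ and $c=\mu+\ip\eta\eta$ are positive on $V$. Since $\ip{H_L}{\eta}=-2\mu$, the field $H_L$ does not vanish. Let $\kappa$ be a smooth normal field spanning the line orthogonal to $H_L$. By (\ref{vac}),
\[
\sigma=s\,\kappa
\]
for a smooth real trace-free symmetric tensor $s$ on $S$, and $s=0$ on $V\cap\Omega$. If $s$ vanishes near $q$, Lemma 2 shows that $q\in\Omega$, a contradiction. So it suffices to prove that $s$ vanishes near some boundary point.

\vspace{2mm}
{\it Step 2: equations for $s$.} Let $e_3,e_4$ be an orthonormal frame of $S$, and put $s_1=s(e_3,e_3)$ and $s_2=s(e_3,e_4)$. We write $\equiv_0$ for equality modulo linear combinations of $s_1,s_2$ with smooth coefficients, and $\equiv_1$ when first derivatives of $s_1,s_2$ are also allowed. Differentiating a relation $\equiv_0$ gives a relation $\equiv_1$. Put
\[
k=\ip\kappa\eta,\qquad \omega(x,y)=\ip{\alpha(x,y)+\ip xy\eta}{\kappa}.
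\]
From (\ref{vac}) and (\ref{c3}) we have
\[
\ip{\beta(x,y)}{\eta}=-c\ip xy,\qquad \ip{D\eta}{\eta}\equiv_0d\mu,\qquad D_a\eta\equiv_0(\mathrm{div}_S\,s)(a)\,\kappa ,
\]
and also $\ip{(D_a\alpha)(x,y)}{\eta}=-(a\mu)\ip xy-\ip{\alpha(x,y)}{D_a\eta}$. Pairing (\ref{c1}) and (\ref{c2}) with $\eta$ therefore gives
\begin{align}
c\ip{\chi(a,b)}{x}&\equiv_0(x\mu)\ip ab+k(D_xs)(a,b),\label{chi}\\
c\ip{\psi(x,y)}{a}&\equiv_0\omega(x,y)\,(\mathrm{div}_S\,s)(a).\label{psi}
\end{align}
Extend $\nu(q)$ to a smooth normal field $\nu$. Pair the trace-free symmetric part of (\ref{c1}) with $\nu$ and insert (\ref{chi}). The result is
\begin{equation}\label{first}
D_{Gx}\,s\equiv_00,\qquad\mbox{where}\quad
\ip{Gx}{y}=\ip\kappa\nu\ip xy+\frac kc\ip{\beta(x,y)}{\nu}.
\end{equation}

Next insert (\ref{chi}) and (\ref{psi}) in (\ref{ga}), and take the trace-free symmetric part in $a,b$. The left side and the two quadratic terms become $\equiv_10$. Modulo $\equiv_0$, the components of $\mathrm{div}_S\,s$ are $e_3s_1+e_4s_2$ and $e_3s_2-e_4s_1$. Hence the trace-free symmetric part of $(D_a\mathrm{div}_S\,s)(b)$ is $\equiv_1\frac12\Delta_Ss$, where $\Delta_S=e_3^2+e_4^2$ acts on components. We obtain an identity of Simons type,
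\begin{equation}\label{second}
k\,D_xD_ys+\tfrac12\,\omega(x,y)\,\Delta_Ss\equiv_10 .
\end{equation}

By (\ref{H}) we can normalize $\kappa(q)=\tau\eta+2\epsilon\mu\nu$. The coefficients at $q$ are then
\begin{equation}\label{coef}
k=2\mu\tau,\qquad \omega(x,y)=\mu\ip{(\tau+2B)x}{y},\qquad G=\tfrac23\epsilon(2\delta+\tau B).
\end{equation}
Note that $\det(2\delta+\tau B)=\delta(4\delta+3\tau^2)=3\epsilon\delta\ip HH$. Also $\omega(q)\neq0$, since $\tau+2B=0$ would give $\tau=0$ by taking the trace, and then $B=0$.

\vspace{2mm}
{\it Step 3: $H$ is null at every boundary point.} If $\ip HH\ne0$ at $q$, then $G$ is invertible near $q$. So (\ref{first}) gives $D_xs\equiv_00$ for all $x$, and then (\ref{second}) gives $\Delta_Ss\equiv_10$. For any frame $e_1,e_2$ of $L$ we get
\[
(e_1^2+e_2^2+e_3^2+e_4^2)s_j\equiv_10,\qquad j=1,2 .
\]
By Aronszajn's theorem $s$ vanishes near $q$, a contradiction. Thus $\ip HH=0$ on all of $\partial\Omega$.

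\vspace{2mm}
{\it Step 4: the null case.} Take a point of $\Omega$ close to $\partial\Omega$, and the largest open coordinate ball $\mathcal B\subset\Omega$ centred there. We now choose $q\in\partial\mathcal B\cap\partial\Omega$.

At $q$ we have $\tau\ne0$, and $B$ has orthonormal eigenvectors $e_1,e_2$ with eigenvalues $3\tau/2$ and $-\tau/2$. By (\ref{coef}), $Ge_2$ is a nonzero multiple of $e_2$, and $\omega(e_1,e_1)=4\mu\tau\ip{e_1}{e_1}$. Extend $e_1$ to a section of $L$, and extend $e_2$ to a section of the form $Gx$. Equations (\ref{first}) and (\ref{second}) give, near $q$,
\begin{equation}\label{deg}
e_2s_j\equiv_00,\qquad (\varphi\,e_1^2+e_2^2+e_3^2+e_4^2)s_j\equiv_10,
\end{equation}
where $\varphi=2k/\omega(e_1,e_1)$ and $\varphi(q)=\pm1$. At least one of the following three cases occurs.

(i) The vector $e_2$ is transverse to $\partial\mathcal B$ at $q$. The first relation of (\ref{deg}) is a homogeneous linear system of ordinary differential equations along curves which enter $\mathcal B$. So $s=0$ near $q$.

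(ii) The tangent space of $\partial\mathcal B$ at $q$ is spanned by $e_2,e_3,e_4$. If $\varphi(q)=1$, Aronszajn's theorem applies to the second relation of (\ref{deg}). If $\varphi(q)=-1$, that relation is a homogeneous linear system of wave equations with smooth coefficients. For this system $\partial\mathcal B$ is spacelike near $q$, and the Cauchy data on it vanish. In both cases $s=0$ near $q$.

(iii) The plane $S_q$ is not tangent to $\partial\mathcal B$. Since $S_q=E\cap n(q)^\perp$, some infinitesimal rotation of $E$ points strictly into $\mathcal B$ at $q$. Let $Z$ be its component tangent to $M$. This is a smooth vector field on $M$, and on $\Omega$ it lies in $S$. For a small time $t_0>0$, its flow carries a neighbourhood $V'$ of $q$ into $\mathcal B$. By Lemma 3, a dense set of points $p\in V'$ is carried to points where $\ip HH\ne0$. Follow such a trajectory backwards. The function $\ip HH$ is constant as long as the trajectory is in $\Omega$, so by Step 3 the trajectory cannot reach $\partial\Omega$. Hence $p\in\Omega$. Thus $s$ vanishes on a dense subset of $V'$, and so on $V'$.

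Each case gives a contradiction, and therefore $\Omega=M$.\fin

In the next section we pass from this local description to the topology of $M$.

\section{The Topology of the Immersed Extensions}

An immersion is {\it proper} if the preimage of every compact set is compact. For an embedding this just means that the image is closed. Fronsdal's embedding of $\K$ is (\ref{rot}) with
\[
Y=\left(\frac{v+u}{\sqrt{re^r}},\ \frac{v-u}{\sqrt{re^r}},\ \int_1^r\sqrt F\,dr\right),\qquad F=r^{-1}+r^{-2}+r^{-3}.
\]
It is proper. Indeed, the squares of the first two components differ by $4(1-1/r)$, so a bound on $X$ bounds $r$, $1/r$, $u$ and $v$.

For any immersion (\ref{rot}), the vector $\nu$ of (\ref{B}) is the normal of the surface $Y$ in $E^\perp$. So the ambient space has one time if $\epsilon=1$ and two times if $\epsilon=-1$. In both cases $E^\perp$ with the metric $\epsilon\ip{\,}{}$ is a three-dimensional Minkowski space, and we can write
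\begin{equation}\label{mink}
Y=(T,\mathbf y)\in\R\times\R^2,\qquad \epsilon h=-dT^2+|d\mathbf y|^2 .
\end{equation}
The second fundamental form of $Y$ is $\ip{Bx}{y}\nu$. Since $L$ is Lorentzian, (\ref{B}) shows that this form is nondegenerate and indefinite if $\epsilon=1$, and definite if $\epsilon=-1$. These are affine properties, so they also hold for the Euclidean metric $dT^2+|d\mathbf y|^2$.

The main point will be to exclude a cylinder shaped like a saddle. The convexity which opens the following proof is a standard property of saddle surfaces.

\head{Lemma 4}
{\it Let $(T,\mathbf y)$ be a timelike immersion of $\R\times S^1$ in three-dimensional Minkowski space, where $T$ is the projection on the first factor. Suppose that the second fundamental form is everywhere nondegenerate and indefinite, and that the images of the circles $C_T=\{T\}\times S^1$, $T\ge0$, have uniformly bounded diameter. Then the surface contains a timelike curve of infinite length.}

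\head{Proof}
Let $N$ be the unit normal of the plane curve $\mathbf y(C_T)$, and let $w=N\cdot\partial_T\mathbf y$ be its normal speed. The tangent plane is given by $N\cdot d\mathbf y=w\,dT$, and $|w|<1$ because it is timelike. The tangent field $(1,wN)$ is complete and has squared length $-(1-w^2)$. Put $w_0=\max_{C_0}|w|<1$. It suffices to prove that $|w|\le w_0$ for $T\ge0$.

For a unit vector $e\in\R^2$ let $f_e(T)=\max_{C_T}e\cdot\mathbf y$. This function is convex. Otherwise $e\cdot\mathbf y$ minus an affine function of $T$ would have a local maximum on the surface, where the second fundamental form would be semidefinite. Hence there is an affine function between the concave function $-f_{-e}$ and the convex function $f_e$. These two differ by a bounded amount for $T\ge0$. Applying this to the two coordinate vectors, we find $\mathbf c\in\R^2$ such that $\mathbf y-\mathbf cT$ is bounded for $T\ge0$.

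The function $f_e(T)-(e\cdot\mathbf c)T$ is convex and bounded on $[0,\infty)$, so it is nonincreasing. On the other hand, following $(1,wN)$ from a maximum point on $C_0$ gives $f_e(T)\ge f_e(0)-w_0T+o(T)$ as $T\to0^+$. Thus $e\cdot\mathbf c\ge-w_0$ for every $e$, that is, $|\mathbf c|\le w_0$.

Suppose now that $|w(p)|>w_0$ at a point with $T(p)>0$. Reversing $N$ if necessary, assume $w(p)>w_0$. The Gauss map $(N,w)$ is a local diffeomorphism, so there is a vector field along which $N$ is constant and $w$ increases at unit rate. Its forward integral curve from $p$ cannot meet $C_0$, and so it stays in $T>0$. Along this curve $z=N\cdot(\mathbf y-\mathbf cT)$ is bounded, and
\[
dz=(w-N\cdot\mathbf c)\,dT,\qquad w-N\cdot\mathbf c\ge w(p)-w_0>0 .
\]
Integrating by parts,
\[
T-T(p)=\left[\frac{z}{w-N\cdot\mathbf c}\right]+\int\frac{z\,dw}{(w-N\cdot\mathbf c)^2}.
\]
The right side is bounded because $w<1$. So the integral curve stays in a compact set and exists for all positive times. Then $w\to\infty$, a contradiction.\fin

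\head{Theorem 2}
{\it Let $M$ be a vacuum space-time with a Schwarzschild point. If $M$ has a proper isometric immersion in a flat $\R^6$ of any signature, then $M$ is diffeomorphic to $\R^2\times S^2$. More precisely, $M$ is isometric to $\mathcal D\times S^2\subset\K$, where $\mathcal D\subset P$ is open and diffeomorphic to $\R^2$.}

\head{Proof}
{\it Step 1: $M=\Sigma\times S^2$.} By Theorem 1 the immersion has the form (\ref{rot}). The infinitesimal rotations of $E$ are tangent to $M$. They are complete on $M$, because their ambient orbits are bounded and $X$ is proper. So they generate an action of $SU(2)$ whose orbits are the leaves of $S$. The equivariant map $n$ makes each orbit a covering of $S^2$, and hence a copy of $S^2$. Therefore $M=\Sigma\times S^2$, where $\Sigma$ is a fibre of $n$. The surface $\Sigma$ is connected and locally isometric to $P$, and the map $(Y,r):\Sigma\to E^\perp\times\R$ is proper.

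\vspace{2mm}
{\it Step 2: $\Sigma$ is a plane or a cylinder.} Where $r>1$ we have
\[
h=-(1-1/r)\,dt^2+d\ell^2,\qquad \ell=2\sqrt{r-1}.
\]
With a partition of unity, choose a vector field $\xi$ on $\Sigma$ which is timelike for $\epsilon h$ and has $dT(\xi)=1$. We can require that, where $r\ge2$, it is parallel to $\partial_t$ if $\epsilon=1$ and to $\partial_\ell$ if $\epsilon=-1$. By (\ref{mink}), $|d\mathbf y(\xi)|<1$ everywhere and $|d\ell(\xi)|\le1$ where $r\ge2$. So $(Y,r)$ stays bounded along an integral curve during any finite time, and $\xi$ is complete. Its flow identifies $\Sigma$ with $\R\times C$, where $T$ is the first coordinate and $C$ is a line or a circle. Write $C_T=\{T\}\times C$.

\vspace{2mm}
{\it Step 3: $C$ is not a circle.} Suppose that it is. Then $T$ is proper, and so is $Y$.

If $\epsilon=-1$, the Euclidean metric of $\R\times\R^2$ induces on $\Sigma$ a complete metric of positive curvature. By Cohn-Vossen's theorem, a complete noncompact surface of positive curvature is diffeomorphic to the plane \cite{CV}. This is a contradiction.

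Let $\epsilon=1$. Each $C_T$ is spacelike for $h$, and hence for $g$. At a maximum of $r$ on $C_T$ the vector $\nabla r$ is orthogonal to $C_T$. It is not zero, since otherwise (\ref{kr}) would make the second derivative of $r$ along $C_T$ positive. So it is timelike. It follows that $r<1$ on all of $\Sigma$, and
\begin{equation}\label{int}
h=-\frac{dr^2}{1-r}+\left(\frac1r-1\right)dt^2 .
\end{equation}
Here $dt$ is a globally defined closed form, its sign being fixed by an orientation of $\Sigma$. By (\ref{int}), $r$ is strictly monotone along $h$-timelike curves, and all these curves have length at most $\int_0^1(1-r)^{-1/2}dr=2$.

Reversing $T$ and $\xi$ if necessary, assume that $r$ increases along $\xi$. Then $r\ge r_0=\min_{C_0}r$ for $T\ge0$. The form $dt$ does not vanish on the spacelike curve $C_T$, and its period is independent of $T$. Thus for $T\ge0$ the length of $\mathbf y(C_T)$ is at most $(1/r_0-1)^{1/2}\left|\oint_{C_0}dt\right|$. Lemma 4 now gives a timelike curve of infinite length, a contradiction. Hence $\Sigma\cong\R^2$.

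\vspace{2mm}
{\it Step 4: $\Sigma$ is an open subset of $P$.} Since $\Sigma$ is simply connected and local isometries of $P$ extend to global ones, there is a local isometry $\Phi:\Sigma\to P$. It preserves $r$, and hence $h$. On $P$ put
\[
(\bar u,\bar v)=\frac{e^{\sqrt r-r/2}}{1+\sqrt r}\,(u,v).
\]
For $r\neq1$ we have $d\ln|\bar v/\bar u|=dt$ and $d\ln|\bar u\bar v|=\sqrt r\,dr/(r-1)$. Therefore, on all of $P$ by continuity,
\[
h=-\frac4r(1+\sqrt r)^2e^{-2\sqrt r}\,d\bar u\,d\bar v .
\]
So $\bar u\circ\Phi$ and $\bar v\circ\Phi$ are strictly monotone along the integral curves of $\xi$ and along the curves $C_T$. Their increments satisfy $\epsilon\,\Delta\bar u\,\Delta\bar v>0$ between distinct points of an integral curve of $\xi$, and $\epsilon\,\Delta\bar u\,\Delta\bar v<0$ between distinct points of one $C_T$.

Suppose that $\Phi(p)=\Phi(p')$. Let $p''$ be the point on the integral curve through $p$ with $T(p'')=T(p')$. The increments from $p$ to $p''$ equal those from $p'$ to $p''$. By the two inequalities this is possible only if $p=p''=p'$. So $\Phi$ is injective, and we take $\mathcal D=\Phi(\Sigma)$.\fin

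Properness can be replaced by an intrinsic condition. Call $M$ {\it complete up to singularities} if every geodesic $[0,b)\to M$, $b<\infty$, along which the Kretschmann scalar is bounded, extends to $b$. The Kruskal manifold and its quotients have this property. \cite{Oneill}

\head{Theorem 3}
{\it Let $M$ be a vacuum space-time with a Schwarzschild point, isometrically immersed in a flat $\R^6$, not necessarily properly.

{\rm(a)} If $M$ contains a region $\{0<r<r_0,\ |t|<t_0\}\times S^2$ of the black hole, then the ambient space has exactly one time.

{\rm(b)} If $M$ is complete up to singularities, then $M$ is isometric to $\K$, and the ambient space has exactly one time.}

\head{Proof}
(a) By Theorem 1 we can use (\ref{mink}). In the given region
\[
h=(1/r-1)(dt^2-d\varrho^2),\qquad \varrho=\int_0^r\frac{\sqrt r\,dr}{1-r}.
\]
Fix two points with $t=\pm t_0/2$ and the same value $\varrho<t_0/8$. They can be joined by smooth graphs $\varrho(t)$ with $|\varrho'|<1$, on which $\varrho$ is an arbitrarily small constant for $|t|\le t_0/4$. These curves are spacelike for $h$, and their lengths are unbounded. If $\epsilon=-1$, then $h=dT^2-|d\mathbf y|^2$. So $T$ is monotone on each curve, and all the lengths are at most the fixed number $|\Delta T|$. Hence $\epsilon=1$.

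(b) By Theorem 1, and because local isometries of $\K$ extend, there is a local isometry from the universal cover $\widetilde M$ to $\K$. The Kretschmann scalar is bounded on each compact geodesic segment of $\K$, so the segment lifts to $\widetilde M$ from any point over its origin. A local isometry to a connected manifold with this lifting property is a covering \cite[Ch.~7]{Oneill}. Thus $\widetilde M=\K$.

The lifted immersion of $\K=P\times S^2$ has the form (\ref{rot}), and $n$ is the projection on $S^2$ followed by a fixed isometry. A deck transformation belongs to $O(1,1)\times O(3)$ and preserves $X$, hence $n$. So its $O(3)$ component is the identity. It therefore fixes the sphere $u=v=0$ pointwise, and must be trivial. Thus $M=\K$, and (a) applies.\fin

\section{Comments}

Theorem 3 shows that no nontrivial quotient of $\K$, in particular not the $\R P^3$ geon, can be immersed in six flat dimensions. It also shows that the difference of signature between the Kasner and Fronsdal immersions, discussed in \cite{MM}, is unavoidable: no six-dimensional immersion with two times covers the black hole region. Theorem 1 has a local consequence as well. In any vacuum space-time, a boundary point of the set of Schwarzschild points has no neighbourhood which immerses in six flat dimensions.

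Five dimensions are excluded by Kasner's theorem. The following examples show that Theorems 1 and 2 both fail in seven-dimensional Minkowski space.

\vspace{2mm}
{\it Another topology.} Take the region $0<r<1$ with $t$ identified modulo $2\pi$. Put $\rho=(1/r-1)^{1/2}$ and
\[
X=(T(r),Z(r),\rho\cos t,\rho\sin t,\,rn),\qquad (T+Z)'(T-Z)'=\rho'^2+\frac1{1-r},
\]
where $T$ is the only timelike coordinate. This is an isometric embedding of $\R\times S^1\times S^2$. With $T+Z=1/(1-r)$ it is proper, because $\rho\to\infty$ as $r\to0$ and $T+Z\to\infty$ as $r\to1$. With $Z=0$ it is instead the six-dimensional embedding of Kasner type mentioned in \cite{PS}. So properness cannot be omitted from Theorem 2 either.

\vspace{2mm}
{\it Another local geometry.} Consider the Einstein--Rosen metrics
\[
g_2+\rho_1^2dt^2+\rho_2^2d\phi^2,\qquad g_2=e^{2\gamma}(d\theta^2-d\vartheta^2),\quad \rho_1^2=Qe^{2W},\quad \rho_2^2=Qe^{-2W},
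\]
with coefficients depending on $(\vartheta,\theta)$. Where $dQ$ is not null, the vacuum equations are $d{*}dQ=0$ and $d(Q{*}dW)=0$, together with a quadrature for $\gamma$ \cite{Exact}. The black hole region has this form, with $r=\sin^2(\vartheta/2)$ and $Q=\frac12\sin\vartheta\sin\theta$. We work near the point $p$ with $\vartheta=\pi/3$ and $\theta=\pi/2$.

Add to $W$ a smooth solution of its linear equation whose Cauchy data on $\vartheta=\pi/3$ vanish exactly for $\theta\le\pi/2$, and keep the value of $\gamma(p)$. The new vacuum metric is Schwarzschild on an open wedge with vertex $p$. It is not locally Schwarzschild over $p$. If it were, its Killing fields $\partial_t$ and $\partial_\phi$ would be analytic. Then $W$ would be an analytic function of $Q$ and a primitive of ${*}dQ$, and hence of $(\vartheta,\theta)$, which it is not.

The functions
\[
2\rho_1\cosh(t/2),\quad 2\rho_1\sinh(t/2),\quad \tfrac12\rho_2\cos2\phi,\quad \tfrac12\rho_2\sin2\phi,
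\]
the first being timelike, induce the new metric up to the two-dimensional remainder $\hat g=g_2+4d\rho_1^2-\frac14d\rho_2^2$. For the Schwarzschild metric, with $z=r\cos\theta$ and $d\zeta=\sqrt F\,dr$,
\[
\hat g=d\zeta^2+dz^2+\tfrac34\left(d\sqrt{r^2-z^2}\right)^2 .
\]
This is the metric of a Euclidean graph. At $z=0$ the Hessian of $\sqrt{r^2-z^2}$ in $(\zeta,z)$ is diagonal, with nonzero entries $-F'/(2F^2)$ and $-1/r$. The new remainder has the same jets at $p$, so it too is Riemannian with nonzero curvature at $p$. A smooth metric with these properties has a local smooth isometric embedding in Euclidean $\R^3$ \cite{HH}. This supplies the last three coordinates of a seven-dimensional embedding near a point over $p$.

\vspace{2mm}
The question in the title thus has the following answer. Every smooth vacuum extension that fits in six flat dimensions is locally the Kruskal manifold. If it is properly immersed, or complete up to singularities, its topology is $\R^2\times S^2$.

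\end{document}
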